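# Which symmetries can an embedding of tensor distributions into Colombeau's algebra have?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nigsch embedded tensor distributions into Ĝ^r_s(M) = Ĝ(M) ⊗ 𝒯^r_s(M) by parallel transport, and showed that this embedding does not commute with all Lie derivatives. We prove that in dimension at least two no embedding does, even if only divergence-free or Hamiltonian fields are considered. We also construct embeddings that commute with the projective or the conformal algebra, which preserve no connection. For absolutely irreducible algebras of polynomial vector fields containing the translations and the Euler field, in dimension at least two, an equivariant embedding exists exactly when the algebra is finite-dimensional. On the line, vector fields and one-forms have embeddings that commute with every Lie derivative.

## 1. Known results and new results

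Let M be a connected oriented n-manifold, and let Ĝ(M) be the full Colombeau algebra of Grosser, Kunzinger, Steinbauer and Vickers [GKSV1]. Let

$$\hat{\mathcal G}^r_s(M)=\hat{\mathcal G}(M)\otimes_{C^\infty(M)}\mathcal T^r_s(M)$$

be the space of generalized tensor fields of [N1]. Write σ for the inclusion of smooth tensor fields, L̂_X for the generalized Lie derivative, and ≈ for association. Section 2 recalls the definitions.

An **embedding** is a linear map j: 𝒟′^r_s(M) → Ĝ^r_s(M) such that

- **(E1)** j(t) = σ(t) for every smooth t;
- **(E2)** j(T) ≈ T for every T.

Condition (E2) makes j injective. A map j **commutes with** a vector field X if j∘L_X = L̂_X∘j.

### Previously known

The scalar embedding ι commutes with all vector fields [GKSV1]. Its componentwise extension ι⊗id to tensors is not well defined [G; GKSV2, §4].

Nigsch [N1] attached embeddings ι_∇ of all tensor types to a connection ∇. He proved that they commute with an orientation-preserving diffeomorphism exactly when it preserves ∇, and that they do not commute with all vector fields. For a Levi-Civita connection they commute with homotheties and Killing fields.

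These negative results concern particular formulas. Later constructions, like the earlier [GKSV2], obtain full equivariance in larger spaces, whose elements depend on a transport operator or a smoothing operator [N2, NV]. To my knowledge, it was not known whether some other embedding into Ĝ^r_s(M) is fully equivariant, or whether the symmetries of an embedding must preserve a connection.

### New results

When n is even, a *Hamiltonian field* means J∇H, where J is a fixed orthogonal matrix with J² = −1.

**Theorem A.** Let n ≥ 2 and r+s ≥ 1. Identify an open set Ω ⊂ M with a ball in ℝⁿ by an oriented chart. Let j: 𝒟′^r_s(M) → Ĝ^r_s(M) be any map, not assumed linear, local or continuous.

1. If j satisfies either (E1) or (E2), it does not commute with all divergence-free fields compactly supported in Ω.
2. If j satisfies (E2), it does not commute with all volume-preserving diffeomorphisms compactly supported in Ω.

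For even n, the same holds with Hamiltonian fields and symplectic diffeomorphisms.

This extends Nigsch's impossibility theorem from the maps ι_∇ to all maps. It shows that a change of space, as in [GKSV2, N2, NV], is necessary for full equivariance.

Call a finite-dimensional Lie algebra 𝔤 of vector fields on M **of Euler type** if M is covered by oriented charts with image ℝⁿ in which ∂₁, …, ∂ₙ and the Euler field e = Σ yⁱ∂ᵢ are restrictions of elements of 𝔤. Such charts are called *adapted*. Semisimple examples are:

- the projective algebra 𝔰𝔩(n+1,ℝ) on ℝⁿ or Sⁿ;
- the conformal algebra 𝔰𝔬(n+1,1) on Sⁿ;
- the conformal algebra 𝔰𝔬(p+1,n−p+1) on ℝ^{p,n−p}, which includes Minkowski space.

**Theorem B.** Let 𝔤 be of Euler type, and suppose that 𝔤 is semisimple or that r = 0. Then there is an embedding of 𝒟′^r_s(M) that commutes with every X ∈ 𝔤 and with every orientation-preserving diffeomorphism normalizing 𝔤.

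**Theorem C.** Let n ≥ 2 and r+s ≥ 1. Let 𝔤 be a Lie algebra of polynomial vector fields on ℝⁿ that contains the translations and e, and whose linear fields act irreducibly on ℂⁿ. An embedding of 𝒟′^r_s(ℝⁿ) commuting with 𝔤 exists if and only if dim 𝔤 < ∞.

**Theorem D.** If s−r ≤ 1, there is an embedding of 𝒟′^r_s(ℝ) that commutes with every smooth vector field.

Thus, for vector fields and one-forms on ℝⁿ, an embedding commuting with all Lie derivatives exists exactly when n = 1. I do not settle the case n = 1, s−r ≥ 2.

## 2. Conventions

Scalars are real. Let Â(M) be the space of compactly supported n-forms of integral 1. A generalized tensor field is represented by a map R: Â(M) → 𝒯^r_s(M), written R(ω,x), which is smooth in the sense that it takes smooth curves to smooth curves. The basic operations are

$$\sigma(t)(\omega)=t,\qquad (\mu^*R)(\omega)=\mu^*(R(\mu_*\omega)),\qquad (\hat L_XR)(\omega)=L_X(R(\omega))-dR(\omega)(L_X\omega).$$

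For a scalar distribution T, one sets ι(T)(ω,x) = ⟨T,ω⟩.

Let ρ be the representation of 𝔤𝔩ₙ on V = (ℝⁿ)^{⊗r} ⊗ (ℝⁿ*)^{⊗s}. In a chart,

$$(\hat L_XR)(\omega,x)=\partial_xR(\omega,x)X(x)-\rho(DX(x))R(\omega,x)-d_\omega R(\omega,x)(L_X\omega).\tag{1}$$

We identify a test function φ with φ dy and put φ_{ε,x}(y) = ε⁻ⁿφ((y−x)/ε). Let 𝒜_q ⊂ 𝒟(ℝⁿ) consist of the functions of integral 1 whose moments of orders 1, …, q vanish. It contains radial functions: impose ∫|z|^{2i}φ = δ_{i0} for 2i ≤ q.

We use the following standard facts about smoothing kernels Φ(ε,x) ∈ Â(M) [GKSV1, §§3–4].

- In a chart, for x in a compact set and small ε, one has Φ(ε,x) = φ(ε,x)_{ε,x}, where each derivative ∂_x^βφ(ε,x) stays bounded in 𝒟(ℝⁿ).
- A kernel has *order q* if ∫fΦ(ε,x) = f(x) + O(ε^{q+1}), locally uniformly, for every smooth f.
- If φ ∈ 𝒜_q and K is compact in a chart, some kernel of order q equals φ_{ε,x} for x near K and small ε.

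A representative R is **moderate** if, for each compact K and each l, there is N such that for every kernel the x-derivatives of R(Φ(ε,x),x) of order at most l are O(ε^{−N}) on K. It is **negligible** if, in addition, for all K, l, m there is q such that these derivatives are O(ε^m) for every kernel of order q. The space Ĝ^r_s(M) is the quotient of the moderate by the negligible elements.

Both properties can be tested componentwise in charts, and L̂_X preserves both. For moderate R it suffices to test negligibility with l = 0, by interpolation. Moderate scalars form an algebra in which the negligible ones form an ideal. Each ι(T) is moderate, and ι(f) − σ(f) is negligible for smooth f [GKSV1, N1].

Finally, R ≈ T means that for each test section Ψ there is q such that

$$\int R(\Phi(\varepsilon,x),x)\cdot\Psi(x)\longrightarrow\langle T,\Psi\rangle$$

for every kernel of order q.

## 3. Proof of Theorem A

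The idea is to rotate the spheres about x at a speed depending on the radius. Such a motion preserves a radial mollifier centred at x and rotates the tangent space at x. It can also be made to fix a Dirac distribution at another point.

Centre Ω at 0. In the divergence-free case, let A be a nonzero skew-symmetric matrix. In the Hamiltonian case, let A = J. The simple algebra 𝔰𝔩ₙ acts nontrivially on V, hence faithfully. Fix v ∈ V with ρ(A)v ≠ 0.

For k ∈ {0,2} and x ∈ ℝⁿ, put

$$X_x(y)=\bigl(|y-x|^2-|x|^2\bigr)^kA(y-x).\tag{2}$$

This field is divergence-free, and it is Hamiltonian if A = J. For k = 2 its 1-jet at y = 0 vanishes, so L_{X_x}(δ₀v) = 0.

**Lemma 1.** Let R be moderate, let B be an open subset of the chart, and fix k ∈ {0,2}. Suppose that each X_x agrees on B with a field X̃_x on M for which L̂_{X̃_x}R is negligible. Then for every compact K ⊂ B there is q such that, for every radial φ ∈ 𝒜_q,

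$$\sup_{x\in K}|\rho(A)R(\varphi_{\varepsilon,x},x)|=O(\varepsilon).$$

*Proof.* Put f_ε(x) = ρ(A)R(φ_{ε,x},x), and let K′ ⊂ B be a compact neighbourhood of K. Moderateness gives N, independent of φ, with Df_ε = O(ε^{−N}) on K′.

The fields X_x span a finite-dimensional space. Choose a basis X_{x_1}, …, X_{x_d}, so that X_x = Σ p_a(x)X_{x_a} with polynomials p_a.

The field X_x is divergence-free and tangent to the spheres about x. Hence L_{X_x}φ_{ε,x} = 0. Also X_x(x) = 0 and DX_x(x) = |x|^{2k}A. For x ∈ K′ and small ε, formula (1) therefore gives

$$\sum_ap_a(x)\,(\hat L_{\tilde X_{x_a}}R)(\varphi_{\varepsilon,x},x)=-|x|^{2k}f_\varepsilon(x).$$

Only finitely many negligible elements occur on the left. So there is q such that, for radial φ ∈ 𝒜_q,

$$|x|^{2k}f_\varepsilon(x)=O(\varepsilon^{4N+5})\quad\text{on }K'.\tag{3}$$

Thus f_ε = O(ε) on the part of K′ where |x| ≥ ε^{N+1}. For small ε, every other point of K is joined to that part by a segment in K′ of length at most ε^{N+1}. The bound on Df_ε completes the proof. ∎

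We need cut-offs of our fields. If Y is a divergence-free polynomial field, write i_Y dy = dβ. For χ ∈ 𝒟(Ω), define Y^χ by i_{Y^χ}dy = d(χβ). In the Hamiltonian case, multiply the Hamiltonian by χ instead. Choose the primitives linearly in Y. Then Y^χ is a field of the same kind, is supported in supp χ, and equals Y on the interior of {χ = 1}.

Fix a smaller concentric ball B and χ ∈ 𝒟(Ω) equal to 1 on B.

**Part 1 under (E2).** Suppose that j commutes with all the fields in question. Commutation with the zero field gives j(0) = 0.

Let R represent j(δ₀v), and take k = 2. Every X_x^χ annihilates δ₀v, so Lemma 1 applies to R. Choose ψ ∈ 𝒟(B) with ψ(0) = 1. For radial φ ∈ 𝒜_q with q large,

$$\int\psi(x)\,\rho(A)R(\varphi_{\varepsilon,x},x)\,dx\longrightarrow0.$$

By (E2), the limit is ρ(A)v ≠ 0 for large q. This is a contradiction.

On M = ℝⁿ the cut-offs are unnecessary, and the same argument proves the following.

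**Proposition 2.** For n ≥ 2 and r+s ≥ 1, no map 𝒟′^r_s(ℝⁿ) → Ĝ^r_s(ℝⁿ) satisfying (E2) commutes with all divergence-free, or with all Hamiltonian, polynomial fields of degree at most 5.

**Part 1 under (E1).** Let H be the indicator function of the positive orthant. Put

$$Z_i=\partial_i^\chi,\qquad T_0=\chi Hv,\qquad T=L_{Z_1}\cdots L_{Z_n}T_0.$$

Then T = δ₀v on B. If R₀ represents j(T₀), then R = L̂_{Z_1}⋯L̂_{Z_n}R₀ represents j(T).

Choose a cube Q = [−a,a]ⁿ ⊂ B, and χ′ ∈ 𝒟(B) equal to 1 near Q. The fields X_x^{χ′} with k = 2 annihilate T. By Lemma 1, for radial φ ∈ 𝒜_q with q large,

$$\rho(A)R(\varphi_{\varepsilon,x},x)\longrightarrow0\quad\text{uniformly on }Q.\tag{4}$$

Near a vertex p of Q, the distribution T₀ equals the smooth field t_p = H(p)χv. If X is one of our fields and is supported close to p, then L_XT₀ = L_Xt_p. By (E1),

$$\hat L_X\bigl(j(T_0)-\sigma(t_p)\bigr)=j(L_XT_0)-j(L_Xt_p)=0.$$

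Apply Lemma 1 with k = 0 on a small neighbourhood of p. For large q it gives

$$\rho(A)R_0(\varphi_{\varepsilon,p},p)\longrightarrow H(p)\rho(A)v.\tag{5}$$

Since ∂_{x^i}φ_{ε,x} = −L_{∂_i}φ_{ε,x}, formula (1) shows that, on Q and for small ε,

$$R(\varphi_{\varepsilon,x},x)=\partial_{x^1}\cdots\partial_{x^n}\bigl[R_0(\varphi_{\varepsilon,x},x)\bigr].$$

Apply ρ(A) and integrate over Q. The left side tends to 0 by (4). The right side is an alternating sum over the vertices and tends to ρ(A)v by (5). This is a contradiction.

**Part 2.** Let G be the group of volume-preserving (respectively symplectic) diffeomorphisms μ supported in supp χ with μ(0) = 0 and Dμ(0) = 1. It is completely metrizable in the C^∞ topology, and it fixes δ₀v. Suppose that j commutes with G, and let R represent j(δ₀v). Then μ*R − R is negligible for every μ ∈ G.

Take K = supp ψ, with K′ and N as in Lemma 1. Let q₀ be an order sufficient for (E2) when testing the components against ψ. For each q ≥ q₀ fix a radial φ^q ∈ 𝒜_q. For C ∈ ℕ, let G_{q,C} be the set of μ ∈ G such that

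$$|(\mu^*R-R)(\varphi^q_{\varepsilon,x},x)|\le C\varepsilon^{4N+5}\qquad(x\in K',\ \varepsilon\le1/C).$$

Here we use only those C for which all these mollifiers are supported in B.

The sets G_{q,C} cover G. They are closed, because smooth maps on Fréchet spaces are continuous. By Baire's theorem, one of them has an interior point μ₁.

Let τ_x be the time-t flow of X_x^χ with k = 2. For a small fixed t > 0, we have μ₁τ_x ∈ G_{q,C} for all x ∈ K′. The map τ_x fixes x and φ^q_{ε,x}, and Dτ_x(x) = exp(t|x|⁴A). Comparing the estimates for μ₁τ_x and μ₁ gives

$$\bigl(e^{-t|x|^4\rho(A)}-1\bigr)R(\varphi^q_{\varepsilon,x},x)=O(\varepsilon^{4N+5})\quad\text{on }K'.$$

Since t is small, this implies (3) for φ^q. The conclusion of Lemma 1 follows for φ^q, and it contradicts (E2) as before. ∎

The proof uses only the existence of v with ρ(A)v ≠ 0. It therefore applies equally to symmetric 2-tensors and to k-forms with 0 < k < n.

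## 4. Proof of Theorem B

We convert T equivariantly into finitely many scalar distributions and embed those by ι. We then reassemble a tensor, using an inner product determined by the mollifier itself.

### 4.1. Finite-dimensional modules

Let F be a finite-dimensional 𝔤-invariant space of smooth sections of a tensor bundle. In an adapted chart, the relation [e,∂ᵢ] = −∂ᵢ forces L_{∂_i} to be nilpotent on F. So F consists of polynomials in every adapted chart. As M is connected, a nonzero element of F cannot vanish on a nonempty open set. This applies in particular to F = 𝔤.

A **symmetry** is an orientation-preserving diffeomorphism μ: O → O′ between nonempty open subsets of M with μ_*(𝔤|_O) = 𝔤|_{O′}. It induces an automorphism of 𝔤, and hence of the spaces U, F and W defined below. Local flows of elements of 𝔤 are symmetries. So are the maps z ↦ x+εz of an adapted chart.

Put Λ = ΛⁿTM, and let U ⊂ Γ(Λ) be the span of all X₁∧⋯∧Xₙ with Xᵢ ∈ 𝔤. In an adapted chart, U contains u₀ = ∂₁∧⋯∧∂ₙ. Replacing ∂ᵢ by e shows that it also contains yⁱu₀. A field annihilating all these sections annihilates every yⁱ. Hence **𝔤 acts faithfully on U**.

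### 4.2. An inner product determined by the mollifier

For ω ∈ Â(M), define a norm on U by

$$N_\omega(u)=\int_M|\langle u,\omega\rangle|\,|\omega|.$$

In a chart the integrand is |u|φ² dy, so N_ω(u) is a quadratic form in ω. Define

$$h_\omega=\frac{\int_Uu\otimes u\;e^{-N_\omega(u)}\,du}{\int_Ue^{-N_\omega(u)}\,du}.$$

This is an inner product on U*, independent of the choice of Lebesgue measure du. Up to a constant it is the classical Binet–Legendre form of the norm; see [MT].

If a symmetry μ is defined near supp ω, then N_{μ_*ω}(μ_*u) = N_ω(u). Therefore

$$h_{\mu_*\omega}=\mu_*h_\omega.\tag{6}$$

A bounded subset of Â(M) has compact closure, and the closure does not contain 0. So N_ω(u) ≥ c|u| uniformly on such a set. If ω depends on parameters and its parameter derivatives are bounded, the parameter derivatives of N_ω(u) are O(|u|). Differentiation under the integral sign now gives two facts:

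- h is smooth in ω;
- for a kernel φ(ε,x)_{ε,x} in an adapted chart, h_{φ(ε,x)}, its inverse, and all their x-derivatives are bounded, for x in a compact set and small ε.

The form h_ω induces inner products on U, on End U, on 𝔤 ⊂ End U, and on

$$W=(\Lambda^{n-1}\mathfrak g)^{\otimes r}\otimes\mathfrak g^{\otimes s}.$$

Let E = T^r_sM. Since Λ^{n−1}TM ≅ T*M⊗Λ, each w ∈ W defines a section of E*⊗Λ^{⊗r}. The evaluation map W → E_x*⊗Λ_x^{⊗r} is onto, because 𝔤 spans T_xM. Let

$$b(\omega,x):E_x^*\otimes\Lambda_x^{\otimes r}\longrightarrow W$$

be its right inverse whose image is h_ω-orthogonal to its kernel. It is smooth in (ω,x), and by (6) it is equivariant under symmetries.

For μ(z) = x+εz, equivariance reads

$$b(\varphi_{\varepsilon,x},x)=\mu_*\,b(\varphi,0)\,\mu_*^{-1}.$$

The matrices of μ_* and of its inverse are polynomial in x, ε and ε⁻¹. The map b(φ(ε,x),0) is bounded with all its x-derivatives. Hence **the components of b are moderate**.

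### 4.3. An invariant splitting operator

Let F ⊂ Γ(Λ^{⊗r}) be the span of the r-fold products of elements of U. For r = 0, let F = ℝ. For f ∈ C^∞(M,F), define a section of Λ^{⊗r} by (ev f)(y) = f(y)(y).

**Lemma 3.** There is a linear differential operator S: Γ(Λ^{⊗r}) → C^∞(M,F) that commutes with all symmetries and satisfies ev∘S = id.

This is a first BGG splitting operator [CSS]. We include a proof by the Casimir method of [CS].

*Proof.* For r = 0, take S = id. Otherwise 𝔤 is semisimple. Let X_a and X^a be bases of 𝔤 that are dual under the Killing form κ, and put

$$\Theta f=\sum_aL_{X^a}(X_af).$$

Here X_a differentiates the function f, and L_{X^a} acts on its values in F. The operator Θ commutes with symmetries, since κ is invariant under automorphisms.

Work in an adapted chart, and trivialize Λ^{⊗r} by u₀^{⊗r}. The action of e gives gradings

$$\mathfrak g=\bigoplus_{k\ge-1}\mathfrak g_k,\qquad F=\bigoplus_{k=0}^dF_k.$$

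The space 𝔤_k consists of homogeneous fields of degree k+1, and F_k of homogeneous polynomials of degree k. In particular F₀ = ℝ. The Killing form pairs 𝔤₋₁ with 𝔤₁. Let Zⁱ ∈ 𝔤₁ be dual to ∂ᵢ, and put

$$\Box=\sum_iL_{Z^i}L_{\partial_i}\in\operatorname{End}F.$$

This operator preserves each F_k and does not depend on the basis of 𝔤₋₁.

Since ad e is real diagonalizable, there is a Cartan involution θ with θe = −e. By the unitary trick, F has an inner product in which the adjoint of L_X is −L_{θX}. If Yᵢ is a basis of 𝔤₋₁ orthonormal for −κ(·,θ·), then □ = Σ L_{Y_i}* L_{Y_i}. Thus ker □ = F₀, and □_k = □|_{F_k} is invertible for k ≥ 1.

Because F is translation invariant, we can write

$$f(y)(z)=\sum_kf_k(y)(z-y),\qquad f_k(y)\in F_k.$$

Let ℱ^k consist of those f for which f(y) vanishes to order at least k at y, for every y. Then ℱ¹ = ker ev and ℱ^{d+1} = 0.

The fields in 𝔤_k with k ≥ 0 vanish at 0. So for f ∈ ℱ^k,

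$$(\Theta f)(0)=\sum_iL_{Z^i}(\partial_{y^i}f)(0)=-\Box f_k(0)+\text{terms of degree}>k.$$

By translation invariance, Θ preserves ℱ^k and acts as −□_k on ℱ^k/ℱ^{k+1}. In particular, ev∘Θ = 0. Put

$$p(t)=\prod_{k=1}^d\det(1+t\,\Box_k^{-1}).$$

The filtration and Θ are intrinsic, and M is connected, so p does not depend on the chart. By the Cayley–Hamilton theorem, the k-th factor of p(Θ) maps ℱ^k into ℱ^{k+1}. Hence p(Θ) vanishes on ker ev. Also ev∘p(Θ) = ev, since p(0) = 1.

Define Su = p(Θ)f for any f with ev f = u. This does not depend on f, so S commutes with symmetries. In a chart we may take f(y) to be the constant polynomial u(y). This shows that S is a differential operator. ∎

### 4.4. The embedding

For T ∈ 𝒟′^r_s(M) and w ∈ W, the contraction T·w is a distributional section of Λ^{⊗r}. Thus ⟨S(T·w),ω⟩ lies in F and can be evaluated at x. Define j(T)(ω,x) ∈ E_x by

$$j(T)(\omega,x)\cdot\eta=\big\langle S(T\cdot w),\omega\big\rangle(x),\qquad w=b(\omega,x)\eta,\tag{7}$$

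for η ∈ E_x*⊗Λ_x^{⊗r}. This is linear in T.

Expand in bases of W and F. Each component of (7) is then a finite sum of products of three factors: a component of b, a smooth function of x, and ι of a scalar distribution. So j(T) is smooth and moderate.

**Equivariance.** If a symmetry μ is defined near supp ω ∪ {x}, the equivariance of b and S gives

$$j(\mu^*T)(\omega,x)=\mu^*\bigl[j(T)(\mu_*\omega,\mu x)\bigr].\tag{8}$$

This proves the assertion about diffeomorphisms. Differentiating (8) along the local flow of X ∈ 𝔤 gives j(L_XT) = L̂_Xj(T).

**Property (E1).** Let t be smooth. In the expansion of (7), replace ι by σ. Since b is moderate, the change is negligible. The resulting expression is

$$(\operatorname{ev}S(t\cdot w))(x)=t(x)\cdot w(x)=t(x)\cdot\eta.$$

**Property (E2).** By a partition of unity, it suffices to test components against ψ ∈ 𝒟(ℝⁿ) in an adapted chart.

Transposing S in (7) gives j(T)(φ,0) = ⟨T,k(φ)⟩ with k(φ) ∈ 𝒟(ℝⁿ, End V). Here k(φ) is a finite sum of fixed differential operators applied to φ, each multiplied by a component of b(φ,0). By (8),

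$$j(T)(\varphi_{\varepsilon,x},x)=\langle T,k(\varphi)_{\varepsilon,x}\rangle.$$

For a smoothing kernel, k(φ(ε,x)) and its x-derivatives are bounded in 𝒟. Apply (E1) to fields that are constant near supp ψ. For kernels of high order this gives ∫k(φ(ε,x)) → id, uniformly near supp ψ. Now

$$\int\psi(x)\,k(\varphi(\varepsilon,x))_{\varepsilon,x}(y)\,dx=\int\psi(y-\varepsilon z)\,k(\varphi(\varepsilon,y-\varepsilon z))(z)\,dz.$$

As a function of y, this is bounded in 𝒟 and converges uniformly to ψ·id. It therefore converges in 𝒟. Applying T proves (E2). ∎

**Corollary 4.** On every connected oriented Riemannian manifold of dimension n ≥ 2, and for all r and s, some embedding commutes with all orientation-preserving conformal diffeomorphisms.

*Proof.* By the Ferrand–Obata theorem [F], the conformal group preserves a metric in the conformal class, unless M is conformally equivalent to Euclidean space or to the round sphere. If it preserves a metric, use ι_∇ for that metric. On Euclidean space the group consists of similarities, so use the flat connection. On the sphere, use Theorem B. ∎

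The conformal group of the sphere preserves no connection, since it contains nontrivial elements tangent to the identity at a point. So the corollary cannot be obtained from the construction of [N1].

## 5. Proof of Theorem C

Since e ∈ 𝔤, the algebra is graded by degree.

**Suppose that dim 𝔤 < ∞.** If 𝔤 is semisimple, apply Theorem B. Otherwise it has a nonzero abelian ideal 𝔞. Repeated brackets with the ∂ᵢ produce a nonzero constant field in 𝔞. By irreducibility, 𝔞 contains all constant fields. Being abelian, it contains nothing else.

Hence [∂ᵢ,X] is constant for every X ∈ 𝔤, so 𝔤 consists of affine fields. The componentwise embedding j(T)(ω,x) = ⟨T,ω⟩, which is ι_∇ for the flat connection, commutes with these by (1).

**Suppose that dim 𝔤 = ∞.** We use Cartan's classification [SS, GQS]:

> An infinite-dimensional graded complex Lie algebra of polynomial vector fields on ℂⁿ that contains the constant fields and has irreducible linear part is one of the following: all polynomial fields; the divergence-free ones; the Hamiltonian ones for a constant symplectic form ϖ; or one of the last two with ℂe added.

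Apply this to 𝔤⊗ℂ. In the Hamiltonian case, the algebra 𝔰𝔭(ϖ) = [𝔤₀,𝔤₀]⊗ℂ is stable under conjugation and determines ϖ up to a scalar. So ϖ may be taken real. After an orientation-preserving linear change of coordinates, it has the form ⟨J·,·⟩.

Thus 𝔤 contains all real divergence-free, or all real Hamiltonian, polynomial fields. Proposition 2 excludes an equivariant embedding. ∎

The projective algebra, and the conformal algebras for n ≥ 3, are maximal subalgebras of the polynomial vector fields [LO, BL]. By Proposition 2, Theorem B is therefore optimal for them when n ≥ 2: no embedding of tensors of positive rank commutes with a larger Lie algebra of polynomial fields.

## 6. Proof of Theorem D

Put λ = s−r and ν = 1−λ ≥ 0. On the line, L_XT = XT′ + λX′T. Hence

$$\langle L_XT,f\rangle=-\langle T,\ell_Xf\rangle,\qquad \ell_Xf=Xf'+\nu X'f.$$

### 6.1. A nonlinear transform of the mollifier

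For φ ∈ 𝒜₀ and Im z ≥ 0, use the logarithm with argument in [0,π] and put

$$P(z)=\exp\int\varphi(w)\log(z-w)\,dw,\qquad u(z)=\frac{P(z)}z.$$

The function P is holomorphic in the upper half-plane, smooth up to the real axis, and nowhere zero. Define

$$h=\frac{u-1}{P(0)}\quad(\nu=0),\qquad h=\Bigl(-\frac{u'}u\Bigr)^{\nu}\Bigl(\frac{P(0)}u\Bigr)^{\nu-1}\quad(\nu\ge1).$$

In both cases zh is holomorphic, smooth up to the real axis, and equal to 1 at 0. So

$$k(\varphi)=\frac1\pi\operatorname{Im}\Bigl(h-\frac1z\Bigr)\Big|_{\mathbb R}$$

is a smooth function that depends smoothly on φ. Replacing φ by φ_{ε,0} replaces P(z) by εP(z/ε). Hence k(φ_{ε,0}) = k(φ)_{ε,0}.

For large |z| we have log u = −Σ_{i≥1} mᵢ/(izⁱ), where mᵢ = ∫wⁱφ. This yields the following estimates, uniformly on bounded sets of test functions.

**(a)** The function k(φ), its differentials in φ, and all their z-derivatives are O((1+|z|)⁻¹).

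**(b)** For φ ∈ 𝒜_q, the function k(φ) and its z-derivatives are O((1+|z|)^{−q−1}), and ∫zⁱk(φ) dz = δ_{i0} for 0 ≤ i < q.

For the moments in (b), apply Cauchy's theorem to zⁱh in the upper half-plane, with a small semicircle around 0. The large semicircle contributes nothing in the limit, because h = O(|z|^{−q−1}).

For a vector field Y, put

$$D_Y(\varphi)=dk(\varphi)\bigl((Y\varphi)'\bigr)-\ell_Yk(\varphi)-\lambda Y'(0)k(\varphi).$$

**(c)** If φ ∈ 𝒜_q and Y = z^{l+1} with 0 ≤ l ≤ q, then D_Y(φ) = 0.

To see this, let a dot denote variation in the direction (Yφ)′. For Im z > 0,

$$\frac{\dot P}P=\int\frac{w^{l+1}\varphi(w)}{z-w}\,dw=Y\frac{P'}P-\int\frac{z^{l+1}-w^{l+1}}{z-w}\,\varphi(w)\,dw=Y\frac{P'}P-z^l.$$

This extends to the real axis by continuity. It gives u̇ = Yu′ and Ṗ(0) = −Y′(0)P(0). For either definition of h, it follows that ḣ = ℓ_Yh + λY′(0)h. Taking imaginary parts proves (c).

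### 6.2. The embedding

Fix χ ∈ 𝒟(ℝ) equal to 1 near 0, and put χ_x = χ(·−x). Define

$$j(T)(\omega,x)=\big\langle T(y),\ \chi_x(y)\,k\bigl(\omega(x+\cdot)\bigr)(y-x)\big\rangle.$$

Then j(T)(φ_{ε,x},x) = ⟨T, χ_x k(φ)_{ε,x}⟩. So j(T) is smooth, and it is moderate by (a).

For a kernel of order 2q, the moments of φ(ε,x) of orders 1, …, q are O(ε^{q+1}). Subtracting the corresponding multiples of fixed test functions shows that φ(ε,x) is within O(ε^{q+1}) of a bounded subset of 𝒜_q. By (a), the expressions whose negligibility we test below are Lipschitz in φ with constants O(ε^{−N}), where N does not depend on q. It therefore suffices to estimate them for φ in a bounded subset of 𝒜_q, with x in a compact set.

**Property (E1).** By (b) and Taylor's formula,

$$j(t)(\varphi_{\varepsilon,x},x)=\int t(x+\varepsilon z)\chi(\varepsilon z)k(\varphi)(z)\,dz=t(x)+O(\varepsilon^{q-1}).$$

**Commutation.** Let X be any smooth field, and put Y(z) = (X(x+εz) − X(x))/ε. Moving ω and x together by the flow of X varies φ in the direction −(Yφ)′. Formula (1) therefore gives

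$$\bigl(j(L_XT)-\hat L_Xj(T)\bigr)(\varphi_{\varepsilon,x},x)=\big\langle T,\ \chi_xD_Y(\varphi)_{\varepsilon,x}-(X-X(x))\,\chi_x'\,k(\varphi)_{\varepsilon,x}\big\rangle.\tag{9}$$

Since Y(0) = 0, (c) allows us to subtract from Y its Taylor polynomial of degree q without changing D_Y(φ). For |z| = O(1/ε), the remainder and all its derivatives are O(ε^q(1+|z|)^{q+1}). By (a) and (b), D_Y(φ) and all its derivatives are O(ε^q) in that range.

On the support of χ_x′ we have |z| ≥ c/ε. There k(φ) and its derivatives are O(ε^{q+1}) by (b).

If T has order m on the relevant compact set, (9) is thus O(ε^{q−m−1}). Since q is arbitrary, the difference is negligible.

**Property (E2).** Take a kernel of order 4 and ψ ∈ 𝒟(ℝ). We must show that

$$\psi_\varepsilon(y)=\int\psi(y-\varepsilon z)\,\chi(\varepsilon z)\,k(\varphi(\varepsilon,y-\varepsilon z))(z)\,dz$$

tends to ψ in 𝒟. These functions have a common compact support. By (a), each of their derivatives is O(|log ε|).

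By (b) with q = 2 and the approximation above, |k(φ(ε,x))(z)| ≤ C(1+|z|)⁻³ + Cε³. Replacing y−εz by y changes the integrand by at most

$$C\min\{\varepsilon|z|,\ (1+|z|)^{-3}+\varepsilon^3\}.$$

Splitting the integral at |z| = ε^{−1/4} shows that the total change is O(ε^{1/2}). After the replacement, the integral is ψ(y) + O(ε) by (b). So ψ_ε − ψ = O(ε^{1/2}) uniformly. Interpolation with the logarithmic bounds gives convergence of every derivative. ∎
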